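\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\bk}{\overline{\mathbb F}_q}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\SSup}{\operatorname{SS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
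\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}

\begin{document}
\title[Distance problem for arbitrary polynomials]
{The Erd\H{o}s--Falconer distance problem\\ for arbitrary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 52C10, 11T23; Secondary 14F20, 14N05, 42B10}
\keywords{Distance sets, finite fields, incidence bounds, conormal variety,
perverse sheaves, Fourier transform}

\begin{abstract}
We study the Erd\H{o}s--Falconer problem in $\IF_q^d$ when the distance
between $x$ and $y$ is $P(x-y)$, for an arbitrary polynomial $P$ of degree less
than the characteristic. Let $\la$ be the largest dimension of an affine subspace
on which $P$ is constant. We prove that every set of at least $q^{(d+1+\la)/2}$
points determines a positive proportion of all distances, even from a single one
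of its points, and that this exponent is optimal for every $d$ and $\la$.
Such bounds were known in the plane (Vu 2008, Hart--Li--Shen 2013) and, in higher
dimension, under hypotheses of square-root cancellation (Koh--Shen 2012), which
can fail even when $\la=0$. The main step is to show that the characteristic
function of any variety can be changed by $O(1/q)$ at each point, so that its
Fourier transform satisfies a bound governed by the affine subspaces that the
variety contains.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This article concerns the number of distances determined by subsets of a vector
space over a finite field, when distance is measured by an arbitrary polynomial.
Let $\IF_q$ be a finite field of characteristic $p$, let $d\geq 2$, and let
$P\in\IF_q[x_1,\ldots,x_d]$ be nonconstant, of degree at most $D$. Given nonempty
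sets $E,F\subset\IF_q^d$ and a point $y\in \IF_q^d$, put
$$
\De_P(E,F):=\{P(x-x'):\, x\in E,\ x'\in F\},\qquad \De_P(E,y):=\De_P(E,\{y\}).
$$
We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $d$ and $D$.
The following problem was introduced by Vu \cite{Vu} in the plane, and by Koh and
Shen \cite{KS} in all dimensions.

\begin{problem}[\emph{Generalized Erd\H{o}s--Falconer distance problem}]\label{prob:main}
Bound $|\De_P(E,F)|$ from below in terms of $|E|$ and $|F|$. In particular, how
large must $|E||F|$ be to guarantee that $|\De_P(E,F)|\gtrsim q$?
\end{problem}

There is an evident obstruction: $P$ may be constant on a large affine subspace.
Let $\la(P)$ denote the largest dimension of an affine subspace of $\IA^d$, over
the algebraic closure $\bk$, on which $P$ is constant. Our main result gives the
best possible answer to Problem \ref{prob:main} in terms of $d$ and $\la(P)$.

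\begin{theorem}\label{thm:main}
Suppose that $D<p$, and let $\la=\la(P)$. Then, for all nonempty
$E,F\subset\IF_q^d$,
\begin{align}
|\De_P(E,F)|&\gtrsim \min\Bigl\{q,\ q^{-(d-1+\la)/2}\sqrt{|E||F|}\Bigr\},
\label{eq:main}\\
\frac{1}{|F|}\sum_{y\in F}|\De_P(E,y)|&\gtrsim
\min\bigl\{q,\ q^{-(d+\la)}|E||F|\bigr\}.\label{eq:pinned}
\end{align}
In particular, if $|E||F|\geq q^{d+1+\la}$, then $|\De_P(E,y)|\gtrsim q$ for a
positive proportion of the points $y\in F$.
\end{theorem}

The level sets of $P$ may be singular or reducible, and nothing is assumed about
their behaviour at infinity. The inequality \eqref{eq:main} and the exponent
$d+1+\la$ are sharp for every $d$ and every $0\leq\la\leq d-1$ (Example
\ref{ex:sharp}), and the theorem is false for $D=p$ (Example \ref{ex:char}).

The exponent can be improved when the level sets are generically curved. Let
$$
H_P:=\det\begin{pmatrix}\nabla^2P&\nabla P\\ (\nabla P)^t&0\end{pmatrix}
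$$
denote the \emph{bordered Hessian} of $P$.

\begin{theorem}\label{thm:hess}
Suppose that $D<p$ and that $H_P$ is not the zero polynomial. Put
$\la':=\max\{1,\min\{\la(P),d-2\}\}$. There is a constant $C=C(d,D)$ such that, if
$|E||F|\geq Cq^{d+\la'}$, then $|\De_P(E,y)|\gtrsim q$ for a positive proportion of
the points $y\in F$. In particular, $|E||F|\geq Cq^{d+1}$ suffices if $d=3$, or if
$P$ is constant on no affine plane.
\end{theorem}

For $P=x_1^2+\cdots+x_d^2$, the problem goes back to Bourgain, Katz and Tao
\cite[2004]{BKT}. Iosevich and Rudnev \cite[2007]{IR} obtained the threshold
$q^{(d+1)/2}$ for $|E|$ when $E=F$; it is sharp in odd dimensions \cite{HIKR}, and
the pinned version is proved in \cite{CEHIK}. For general polynomials in two
variables, Vu \cite[2008]{Vu} obtained the threshold $q^{3/2}$ whenever $P$ is not
a function of one linear form, and Hart, Li and Shen \cite[2013]{HLS} proved
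\eqref{eq:main} for $d=2$, $\la=0$. Koh and Shen \cite[2012]{KS} obtained the
threshold $q^{(d+1)/2}$ in all dimensions, assuming square-root cancellation in the
Fourier coefficients either of the level sets of $P$, or of the functions
$\psi(sP)$, where $\psi$ is a nontrivial additive character and $s\neq0$. This
covers diagonal polynomials and polynomials with smooth leading form, in large
characteristic. Both hypotheses can fail by a large power of $q$, even if
$\la(P)=0$ (Example \ref{ex:nodecay}).

We do not determine the optimal exponent for each individual polynomial. For
nondegenerate quadratic forms in even dimensions, it is smaller than $(d+1)/2$;
see the recent work of Zhang \cite{Zh} and of Pham, Shen, Tran and Xue \cite{PSTX}.

Theorem \ref{thm:main} follows from an incidence bound that holds for every
variety. If $V\subset\IA^d$ is a closed subvariety, let $\la(V)$ denote the largest
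dimension of an affine subspace contained in $V$ (over $\bk$), and put
$$
N_V(E,F):=|\{(x,y)\in E\times F:\, x-y\in V\}|.
$$

\begin{theorem}\label{thm:inc}
Let $V\subsetneq\IA^d$ be a nonempty closed subvariety, defined over $\IF_q$ by
polynomials of degree at most $D<p$. Then, for all $E,F\subset\IF_q^d$,
$$
N_V(E,F)\lesssim\frac{|E||F|}{q}+q^{(\dim V+\la(V))/2}\sqrt{|E||F|}.
$$
\end{theorem}

\subsection{Outline of the paper}
The usual way to prove an inequality like that of Theorem \ref{thm:inc} is to bound
the nontrivial Fourier coefficients of the characteristic function $\one_V$. These
are too large, in general. We show instead that
$$
\one_V=u+v,\qquad |u|\lesssim q^{-1},\qquad |\hat v|\lesssim q^{\tau(V)/2},
$$
where $\tau(V)$ is an invariant defined by the conormal directions to subvarieties
of $V$ (Theorem \ref{thm:split}). This \emph{splitting} exists in every
characteristic. In Section \ref{sec:conormal}, we prove that
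$\tau(V)\leq\dim V+\la(V)$ if $D<p$. The three theorems above are deduced in
Section \ref{sec:dist}.

The splitting is constructed in Sections \ref{sec:split} and \ref{sec:key}, by
descending induction on the weight of a remainder, which is an integer combination
of simple perverse sheaves. If a sheaf of top weight has large support, then its
trace function is generically small, and its generic part is moved into $u$. If its
Fourier transform has large support, then the generic part of the transform is
moved into $\hat v$. The main point is that one of these two alternatives always
holds (Lemma \ref{lem:key}). This rests on an uncertainty principle for perverse
sheaves, proved in Section \ref{sec:supp}.

\subsection{Examples}\label{subsec:ex}
Let $G_m(y_1,\ldots,y_m):=y_1+y_2^2+\cdots+y_m^m$. The restriction of $G_m$ to a
line with direction $a\neq 0$ has degree $\max\{i: a_i\neq0\}$, so that
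$\la(G_m)=0$.

\begin{example}\label{ex:sharp}
This is a variant of the familiar subfield example. Given $0\leq\la\leq d-1$, let
$m=d-\la$ and $P(x)=G_m(x_1,\ldots,x_m)$. Then $\la(P)=\la$. Let $q=p^2$, write
$\IF_q=\IF_p+\omega\IF_p$, and let $I=\{0,\ldots,L-1\}\subset\IF_p$, where
$1\leq L\leq p$. Put
$$
E:=\{x\in\IF_q^d:\ x_1\in\IF_p+\omega I,\ \ x_2,\ldots,x_m\in\IF_p\}.
$$
Then $|E|=Lq^{(d+\la)/2}$ and $\De_P(E,E)\subset\IF_p+\omega(I-I)$, so that
$$
|\De_P(E,E)|\leq 2Lp=2q^{-(d-1+\la)/2}|E|.
$$
Thus \eqref{eq:main} is sharp throughout the range
$q^{(d+\la)/2}\leq|E|\leq q^{(d+1+\la)/2}$.
\end{example}

\begin{example}\label{ex:nodecay}
Let $d\geq4$, $p>2d-1$, and
$$
P(x)=G_{d-1}(x_2,\ldots,x_d)^2+x_1x_3+x_1^{2d-1}.
$$
The restriction of $P$ to a line has degree $2d-1$ if $x_1$ varies on the line, and
degree at least $2$ otherwise; hence $\la(P)=0$. To count points, we can replace
the coordinate $x_2$ by $G_{d-1}(x_2,\ldots,x_d)$. The level set $V_t=(P=t)$ has
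exactly $q^{d-2}$ points in each hyperplane $(x_1=c)$, $c\neq0$, and
$(1+\eta(t))q^{d-2}$ points in $(x_1=0)$, where $\eta$ is the quadratic character.
This gives the first of the following formulas, and summing first over $x_3$ gives
the second:
$$
\Bigl|\sum_{x\in V_t(\IF_q)}\psi(x_1)\Bigr|=q^{d-2},\qquad
\Bigl|\sum_{x\in\IF_q^d}\psi(sP(x))\Bigr|=q^{d-3/2},\qquad s,t\neq 0.
$$
The criteria of \cite{KS} require the bounds $q^{(d-1)/2}$ and $q^{d/2}$,
respectively. An argument based on the largest nontrivial Fourier coefficient of
$V_t$ needs $|E|\gtrsim q^{d-1}$, whereas Theorem \ref{thm:main} applies as soon as
$|E|\geq q^{(d+1)/2}$.
\end{example}

\begin{example}\label{ex:char}
Let $P=x_1+x_2^p$, where $p$ is fixed and $q$ is a large even power of $p$. Then
$\la(P)=0$, but $P$ is additive. If $E=P^{-1}(\IF_{\sqrt q})\subset\IF_q^2$, then
$|E|=q^{3/2}$ and $|\De_P(E,E)|=\sqrt q$.
\end{example}

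Note also that ``$\gtrsim q$'' cannot be replaced by ``$(1-o(1))q$'' in Theorem
\ref{thm:main}, as the polynomial $G_d^2$ shows.

\subsection{Exponential sums and incidence bounds}
By the stratification theorems of Katz--Laumon \cite{KL} and Fouvry--Katz
\cite{FK}, the Fourier coefficients of a variety exhibit square-root cancellation
outside a proper subvariety of the dual space. This does not by itself bound
$N_V(E,F)$, because the Fourier transforms of $\one_E$ and $\one_F$ may concentrate
on the exceptional locus. Spectral incidence bounds for varieties of special form
are proved in \cite{KT,PPSVV}, and bounds for arbitrary varieties whose incidence
graph contains no $K_{s,s}$ in \cite{MST}.

Splitting a function into a pointwise small part and a Fourier uniform part, by
testing a possible obstruction against the function itself, is a standard idea in
additive combinatorics (see \cite{Go}). Iterated truncation with a decreasing
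remainder is used by Lyubarskii and Vershynin \cite{LV}. Here the truncations are
algebraic, and the integrality of weights makes the process stop after $d+1$
steps. We rely on the theory of weights \cite{BBD,De}, on Beilinson's singular
support \cite{Be} and, for uniformity of the constants, on Sawin's quantitative
sheaf theory \cite{QST}.

\section{Conormal directions and affine subspaces}\label{sec:conormal}
In this section, all varieties are over $\bk$. We identify $\IA^d$ with its dual by
the pairing $\xi\cdot x=\sum\xi_ix_i$.

\subsection{The invariant $\tau$}
Let $Z\subset\IA^d$ be an irreducible closed subvariety. The conormal bundle of its
smooth part,
$$
T^*_Z:=\{(x,\xi):\ x\in Z\setminus\operatorname{Sing}Z,\ \ \xi\perp T_xZ\},
$$
is irreducible of dimension $d$.

\begin{definition}\label{def:tau}
Let $C(Z)$ denote the closure of the image of $T^*_Z$ under $(x,\xi)\mapsto\xi$.
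The \emph{defect} of $Z$ is $e(Z):=d-\dim C(Z)$. For a nonempty closed subvariety
$V\subset\IA^d$, put
$$
\tau(V):=\max\,\{\dim Z+e(Z):\ Z\subset V\text{ irreducible and closed}\}.
$$
\end{definition}

Since $C(Z)$ contains a linear space of dimension $d-\dim Z$, we have
\begin{equation}\label{eq:triv}
0\leq e(Z)\leq\dim Z.
\end{equation}

\subsection{Affine subspaces}
In characteristic zero, a variety of defect $e$ is swept out by affine subspaces of
dimension $e$, by the classical reflexivity theorem (see \cite{Kl}). This fails in
characteristic $p$, and Definition \ref{def:tau} involves subvarieties $Z$ of
arbitrarily large degree. The following lemma needs a bound only on the equations
of $V$.

\begin{lemma}\label{lem:linear}
Suppose that $V$ is defined by polynomials of degree less than $p$. Then
$e(Z)\leq\la(V)$ for every irreducible closed $Z\subset V$. In particular,
$$
\tau(V)\leq\dim V+\la(V).
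$$
\end{lemma}

\begin{proof}
Let $L$ be the function field of $T^*_Z$. We regard $x$ and $\xi$ as vectors in
$L^d$, whose components generate $L$. Let $T$ be the $L$-vector space of
derivations of $L$ over $\bk$, acting on vectors componentwise. Then $\dim T=d$,
and $\de\in T$ is determined by $(\de x,\de\xi)$. Since $\de x$ is tangent to $Z$,
we have $\xi\cdot\de x=0$. Apply $\de'\in T$ to this identity, exchange $\de$ and
$\de'$, and subtract. Since $\xi\cdot[\de,\de']x=0$, we get
\begin{equation}\label{eq:lagr}
\de'\xi\cdot\de x=\de\xi\cdot\de'x,\qquad \de,\de'\in T.
\end{equation}
Set
$$
I:=\{\de\xi:\de\in T\},\qquad T_0:=\{\de\in T:\de\xi=0\},\qquad
A:=\{\de x:\de\in T_0\}.
$$
The vectors of $I$ are tangent to $C(Z)$ at its generic point, so that
$$
r:=\dim A=\dim T_0=d-\dim I\geq e(Z).
$$
By \eqref{eq:lagr}, $A\subset I^\perp$. Therefore $A=I^\perp$.

Let $\de\in T_0$. Then $\de(\de'\xi)=[\de,\de']\xi\in I$, for all $\de'\in T$. Thus
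$I$ is stable under $\de$, and so is $A=I^\perp$. Let $a_1,\ldots,a_r$ be the basis
of $A$ in reduced echelon form. Each $\de a_i$ lies in $A$ and vanishes in all the
pivot positions; hence $\de a_i=0$. In other words, the $a_i$ have components in
the subfield $L_0\subset L$ annihilated by $T_0$.

Choose $\de_i\in T_0$ with $\de_ix=a_i$, and let $\p_i$ denote differentiation of
polynomials in the direction $a_i$. If $g$ is a polynomial with coefficients in
$L_0$, then so is $\p_ig$, and $(\p_ig)(x)=\de_i(g(x))$. Now let $g$ be one of the
equations of $V$. Since $g(x)=0$, it follows by induction that
$(\p_1^{n_1}\cdots\p_r^{n_r}g)(x)=0$, for all $n_1,\ldots,n_r$. Since $\deg g<p$,
Taylor's formula gives
$$
g(x+t_1a_1+\cdots+t_ra_r)=0
$$
identically in $t_1,\ldots,t_r$. Specializing $x,a_1,\ldots,a_r$ at a general point
of $T^*_Z$, we get an affine subspace of $V$ of dimension $r$.
\end{proof}

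\subsection{Curvature}

\begin{lemma}\label{lem:curv}
Let $Z$ be an irreducible closed subvariety of a level set of $P$. If $H_P$ does
not vanish identically on $Z$, then $\dim Z+e(Z)\leq d-1$.
\end{lemma}

\begin{proof}
The morphism $(x,s)\mapsto s\nabla P(x)$ maps $Z\times\IA^1$ into $C(Z)$. Let $x$
be a smooth point of $Z$ with $H_P(x)\neq0$. The differential at $(x,1)$ is
$$
(a,\sigma)\mapsto\nabla^2P(x)\,a+\sigma\nabla P(x),\qquad a\in T_xZ.
$$
It is injective, because $\nabla P(x)\cdot a=0$ and $H_P(x)\neq0$. Hence
$\dim C(Z)\geq\dim Z+1$.
\end{proof}

\section{Splitting of a characteristic function and distance sets}\label{sec:dist}
Fix a nontrivial additive character $\psi$ of $\IF_q$, and write
$\hat f(\xi):=\sum_{x\in\IF_q^d}f(x)\psi(\xi\cdot x)$. The following theorem will
be proved in Sections \ref{sec:split} and \ref{sec:key}. It involves no restriction
on $p$.

\begin{theorem}[Splitting]\label{thm:split}
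Let $V\subsetneq\IA^d$ be a nonempty closed subvariety, defined over $\IF_q$ by
polynomials of degree at most $D$. Then there are functions
$u,v:\IF_q^d\to\IC$ such that
$$
\one_V=u+v,\qquad \max|u|\lesssim q^{-1},\qquad \max|\hat v|\lesssim q^{\tau(V)/2}.
$$
\end{theorem}

In this section, we deduce the results of the Introduction.

\subsection{Incidence bounds}
We have $N_V(E,F)=\sum_{x\in E,\,y\in F}(u+v)(x-y)$. By Plancherel's theorem,
convolution with $v$ has norm $\max|\hat v|$ on $\ell^2(\IF_q^d)$. Therefore, for
$V$ as in Theorem \ref{thm:split},
\begin{equation}\label{eq:inc}
N_V(E,F)\lesssim\frac{|E||F|}{q}+q^{\tau(V)/2}\sqrt{|E||F|}.
\end{equation}
Theorem \ref{thm:inc} follows from \eqref{eq:inc} and Lemma \ref{lem:linear}.

\subsection{Distance sets}
Let $V_t:=(P=t)$. The passage from incidences to distances is a standard counting
argument (cf.\ \cite{KS,Vu}).

\begin{proposition}\label{prop:dist}
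Let $\tau\geq0$, and let $T\subset\IF_q$ be a set with at most $(d+1)D$ elements.
Suppose that $\tau(V_t)\leq\tau$ for $t\in\IF_q\setminus T$, and that
$\tau(V_t)\leq\tau+2$ for $t\in T$. If $T\neq\emptyset$, suppose also that
$|E||F|\geq Cq^{\tau+2}$, where $C=C(d,D)$ is sufficiently large. Then
\begin{align*}
|\De_P(E,F)|&\gtrsim\min\bigl\{q,\ q^{-\tau/2}\sqrt{|E||F|}\bigr\},\\
\frac1{|F|}\sum_{y\in F}|\De_P(E,y)|&\gtrsim\min\bigl\{q,\ q^{-\tau-1}|E||F|\bigr\}.
\end{align*}
\end{proposition}

\begin{proof}
Both left-hand sides are at least $1$, so we can assume that $q$ is large in terms
of $d$ and $D$. By \eqref{eq:inc}, $\sum_{t\in T}N_{V_t}(E,F)\leq\frac12|E||F|$.
Hence
\begin{equation}\label{eq:half}
\frac12|E||F|\leq\sum_{t\notin T}N_{V_t}(E,F).
\end{equation}
At most $|\De_P(E,F)|$ terms of this sum are nonzero, so \eqref{eq:inc} gives the
first inequality.

For the second, put $F_t:=\{y\in F: t\in\De_P(E,y)\}$ and
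$$
S:=\sum_{t\in\IF_q}|F_t|=\sum_{y\in F}|\De_P(E,y)|.
$$
Then $N_{V_t}(E,F)=N_{V_t}(E,F_t)$. By \eqref{eq:inc}, \eqref{eq:half} and the
Cauchy--Schwarz inequality,
$$
|E||F|\lesssim\frac{|E|S}{q}+q^{\tau/2}\sqrt{|E|}\sum_{t}\sqrt{|F_t|}
\leq\frac{|E|S}{q}+q^{(\tau+1)/2}\sqrt{|E|S}.
$$
Thus either $S\gtrsim q|F|$ or $S\gtrsim q^{-\tau-1}|E||F|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:linear}, Proposition \ref{prop:dist} applies with $T=\emptyset$
and $\tau=d-1+\la$. The last assertion follows from \eqref{eq:pinned}, since
$|\De_P(E,y)|\leq q$ for all $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hess}]
Let $T$ be the set of $t\in\IF_q$ such that $H_P$ vanishes on an irreducible
component of $V_t$ over $\bk$. Distinct level sets are disjoint, so that
$|T|\leq\deg H_P\leq(d+1)D$. Put $\tau:=d-2+\la'$.

Let $t\notin T$, and let $Z\subset V_t$ be irreducible and closed. If $H_P$ does
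not vanish on $Z$, then $\dim Z+e(Z)\leq d-1\leq\tau$, by Lemma \ref{lem:curv}.
Otherwise, $\dim Z\leq d-2$, and $e(Z)\leq\min\{\la(P),d-2\}$ by \eqref{eq:triv}
and Lemma \ref{lem:linear}. Thus $\tau(V_t)\leq\tau$.

Since $\la(P)\leq d-1$, we have $\la(P)\leq\la'+1$. Hence
$\tau(V_t)\leq d-1+\la(P)\leq\tau+2$ for $t\in T$. The theorem now follows from
Proposition \ref{prop:dist}.
\end{proof}

\begin{remark}
Proposition \ref{prop:dist} is useful also when $\la(P)$ is large. Suppose, for
example, that $P$ is a nondegenerate quadratic form and $p$ is odd. Then $H_P$ is a
nonzero multiple of $P$, so that $\tau(V_t)\leq d-1$ for $t\neq0$. Moreover,
$\tau(V_0)\leq d$, because $C(Z)\supset\nabla P(Z)$. We recover the exponent
$(d+1)/2$ of \cite{CEHIK,IR}.
\end{remark}

\section{Support of the Fourier transform of a perverse sheaf}\label{sec:supp}
Fix a prime $\ell\in\{2,3\}$ different from $p$, and an isomorphism $\Ql\cong\IC$.
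All sheaves and complexes are constructible.

\subsection{The Fourier transform}\label{subsec:FT}
Let $\cL_\psi$ denote the Artin--Schreier sheaf. The \emph{Fourier transform} of a
complex $K$ on $\IA^d$ is
$$
\FT(K):=R\pr_{2!}\bigl(\pr_1^*K\otimes\cL_\psi(\xi\cdot x)\bigr)[d].
$$
It is an equivalence of categories, whose inverse is the transform for $\psi^{-1}$
followed by a Tate twist, and it preserves perverse sheaves. These statements hold
also with parameters, and with coefficients in a finite field of characteristic
$\ell$ containing the $p$th roots of unity. Over $\IF_q$, the functor $\FT$ takes a
pure perverse $\Ql$-sheaf of weight $w$ to one of weight $w+d$, and it acts on trace
functions by $f\mapsto(-1)^d\hat f$. See \cite[\S2]{KL} and \cite[\S1]{La}.

In the rest of this section, we work over $\bk$. If $X\subset\IA^d$ is closed and
nonempty, let $X_\infty\subset\IA^d$ denote the cone over the set of points at
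infinity of $X$, with the origin included. Then $\dim X_\infty\leq\dim X$.

\begin{proposition}\label{prop:supp}
Let $M$ be a perverse $\Ql$-sheaf on $\IA^d$, let $Z$ be an irreducible component
of $\supp M$, and let $X=\supp\FT(M)$. Then $C(Z)\subset X_\infty$. In particular,
$$
\dim X\geq d-e(Z).
$$
\end{proposition}

This is an $\ell$-adic counterpart of the fact that the wave front set of a
solution of a differential equation with constant coefficients lies in the
characteristic cone of the equation.

\subsection{Singular support}
To a complex $K$ with finite coefficients on a smooth variety, Beilinson associates
a closed conical subset $\SSup(K)$ of the cotangent bundle. We use the following
properties \cite[\S\S1--3]{Be}.
\begin{enumerate}
\item[(S1)] $\SSup(K)$ is local for the \'etale topology, and is unchanged by shifts
and by tensoring with a local system of rank one. If $K$ is a nonzero local system
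on a smooth closed subvariety, then $\SSup(K)$ is the conormal bundle of the
subvariety.
\item[(S2)] If $h$ is smooth, then $\SSup(h^*K)$ consists of the pull-backs of the
covectors in $\SSup(K)$.
\item[(S3)] If $f$ is proper on $\supp K$, then every covector in $\SSup(Rf_!K)$
pulls back, at some point of the fibre, to a covector in $\SSup(K)$.
\item[(S4)] Let $K$ be a complex on $\IP^d$. Let $\Rad(K)$ be its Radon transform on
the dual space $\check\IP^d$; i.e., up to shift, the pull-back of $K$ to the
incidence variety, pushed forward to $\check\IP^d$. Let $x$ be a point of a
hyperplane $H$, and let $\check x\subset\check\IP^d$ be the set of hyperplanes
through $x$. If the conormal line of $H$ at $x$ lies in $\SSup(K)$, then the
conormal line of $\check x$ at $H$ lies in $\SSup(\Rad(K))$.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:supp}}
We first pass to finite coefficients. Choose a torsion-free perverse model of $M$
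over the ring of integers of a finite extension of $\IQ_\ell$ containing the $p$th
roots of unity, and let $K$ be its reduction modulo the maximal ideal. Then $K$ and
$\FT(K)$ are perverse, and their stalks have the same Euler characteristics as
those of $M$ and $\FT(M)$, respectively. The support of a perverse sheaf is the
closure of the set where this Euler characteristic is nonzero. Hence
$\supp K=\supp M$ and $\supp\FT(K)=X$.

Let $U:=\IA^d\setminus X_\infty$; we can assume that $U\neq\emptyset$. Consider
$$
\phi:\IA^d\times U\to U\times\IA^1_c,\quad \phi(x,\xi)=(\xi,\xi\cdot x),\qquad
G:=R\phi_!\,\pr_1^*K,
$$
where the subscript on $\IA^1$ names the coordinate. We claim that every covector
in $\SSup(G)$ has zero $dc$-component.

Let $m:U\times\IA^1_s\to\IA^d$ be given by $m(\xi,s)=s\xi$. By base change and the
projection formula, the Fourier transform of $G$ in the variable $c$ is
$m^*\FT(K)$, up to shift. By Fourier inversion,
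$$
G\cong R\pi_!\bigl(\rho^*m^*\FT(K)\otimes\cL_\psi(-sc)\bigr),
$$
up to shift and twist, where $\rho$ and $\pi$ are the projections of
$U\times\IA^1_s\times\IA^1_c$ that forget $c$ and $s$, respectively. By (S1) and
(S2), all covectors in the singular support of the complex in parentheses have zero
$dc$-component. The support of this complex is $m^{-1}(X)\times\IA^1_c$. The
morphism $m$ extends to $U\times\IP^1\to\IP^d$, and the extension takes
$(\xi,\infty)$ to the point at infinity in the direction $\xi$, which is not in the
closure of $X$. Therefore $m^{-1}(X)$ is closed in $U\times\IP^1$, so that $\pi$ is
proper on the support. The claim follows from (S3).

Now let $j:\IA^d\hookrightarrow\IP^d$ be the inclusion, and let
$h:U\times\IA^1_c\to\check\IP^d$ be the smooth morphism that takes $(\xi,c)$ to the
hyperplane $(\xi\cdot x=c)$. By proper base change, $G\cong h^*\Rad(j_!K)$, up to
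shift. Suppose that $(x_0,\xi_0)\in\SSup(K)$, where $\xi_0\in U$. The inverse image
$h^{-1}(\check x_0)$ is the hypersurface $(c=\xi\cdot x_0)$. By (S4) and (S2),
$\SSup(G)$ contains the covector $dc-x_0\cdot d\xi$ at the point
$(\xi_0,\xi_0\cdot x_0)$, contrary to the claim. Hence
$$
\SSup(K)\subset\IA^d\times X_\infty.
$$
Near a general point of $Z$, the complex $K$ is a shift of a nonzero local system
on $Z$. By (S1), $T^*_Z\subset\SSup(K)$, so that $C(Z)\subset X_\infty$.\qed

\section{Construction of the splitting}\label{sec:split}
In this section, we prove Theorem \ref{thm:split}, except for Lemma \ref{lem:key},
which is left to Section \ref{sec:key}. From now on, all sheaves and complexes are
mixed $\Ql$-sheaves and complexes on $\IA^d$ over $\IF_q$, so that all weights are
integers. We write $[K]$ for the class of $K$ in the Grothendieck group. The word
``sheaf'' without ``perverse'' means an ordinary sheaf, and its weights are its
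punctual weights.

\subsection{Weights}\label{subsec:weights}
We recall the following facts \cite[\S\S4.3,\,5.1,\,5.3,\,5.4]{BBD}. The
Grothendieck group is free on the simple perverse sheaves, and each of these is
pure. Let $M$ be simple, of weight $w$, with support of dimension $z$. The
cohomology sheaf $\cH^iM$ vanishes unless $-z\leq i\leq0$, and
\begin{equation}\label{eq:IC}
\cH^iM\text{ has weights }\leq w+i;\qquad \dim\supp\cH^iM\leq-i-1\ \text{ if }i>-z.
\end{equation}
If $K$ has weights $\leq s$, then the simple constituents of its $j$th perverse
cohomology sheaf have weights $\leq s+j$.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item The class of a sheaf of weights $\leq s$, with support of dimension $\leq m$,
is an integer combination of simple perverse sheaves of weights $\leq s+m$.
\item For $M$ as above, $[M]-(-1)^z[\cH^{-z}M]$ is an integer combination of simple
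perverse sheaves of weights $\leq w-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a sheaf has no perverse cohomology in degrees $j>m$.

(2) The difference is $\sum_{i>-z}(-1)^i[\cH^iM]$. Apply (1) to each term, using
\eqref{eq:IC}.
\end{proof}

\subsection{Complexity}\label{subsec:complexity}
Sawin attaches to every nonzero complex $K$ on $\IA^d$ a positive integer $c(K)$,
its \emph{complexity}. We need the following properties; see
\cite[Theorem 1.1 and \S\S6,\,7]{QST}. All the bounds are independent of the field.
\begin{enumerate}
\item[(C1)] The pull-back of $K$ by a polynomial map has complexity bounded in terms
of $c(K)$, the dimensions and the degree of the map. In particular, the total
dimension of each stalk of $K$ is bounded in terms of $c(K)$ and $d$.
\item[(C2)] The complexities of $\FT(K)$, $\FT^{-1}(K)$ and the sheaves $\cH^iK$
are bounded in terms of $c(K)$ and $d$.
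\item[(C3)] The number of simple constituents of the perverse cohomology sheaves of
$K$ (with multiplicity), and their complexities, are bounded in terms of $c(K)$ and
$d$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:split}}
Let $\tau=\tau(V)$, and let $[V]$ denote the class of the constant sheaf on $V$,
extended by zero. Its trace function is $\one_V$.

\begin{definition}\label{def:pres}
A \emph{presentation of level} $w$ is an equality
$$
[V]=A+B+R,
$$
together with expressions of
\begin{enumerate}
\item $A$ as an integer combination of sheaves of weights $\leq-2$;
\item $\FT(B)$ as an integer combination of sheaves of weights $\leq\tau$;
\item $R$ as an integer combination of distinct simple perverse sheaves of weights
$\leq w$.
\end{enumerate}
The \emph{complexity} of the presentation is the sum of $|n|\,c(K)$ over all terms
$n[K]$ of these three expressions.
\end{definition}

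The following lemma does not involve complexity.

\begin{lemma}\label{lem:key}
Given a presentation of level $w$, let $M$ be a simple perverse sheaf of weight $w$
that has nonzero coefficient in $R$. Put $z=\dim\supp M$ and
$\hat z=\dim\supp\FT(M)$. Then
$$
w-z\leq-2\qquad\text{or}\qquad w+d-\hat z\leq\tau.
$$
\end{lemma}

Granting the lemma, we prove the theorem in three steps.

\medskip\noindent
{\bf Step 1.} There is a presentation of level $d-1$ and complexity $\lesssim1$.

\smallskip
We can assume that the equations of $V$ are linearly independent, so that their
number is $\lesssim 1$. The constant sheaf on $V$ is the pull-back of a skyscraper
sheaf by the map that they define; hence it has complexity $\lesssim1$, by (C1).
Take $A=B=0$ and $R=[V]$, and use Lemma \ref{lem:generic}(1) and (C3).

\medskip\noindent
{\bf Step 2.} A presentation of level $w$ gives a presentation of level $w-1$,
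whose complexity is bounded in terms of $d$ and the original complexity.

\smallskip
Consider a term $n[M]$ of $R$, where $M$ has weight $w$, and use the notation of
Lemma \ref{lem:key}.

Suppose that $w-z\leq-2$. By \eqref{eq:IC}, $\cH^{-z}M$ has weights $\leq-2$. We
subtract $(-1)^zn[\cH^{-z}M]$ from $R$ and add it to $A$. By Lemma
\ref{lem:generic}(2), what remains of $n[M]$ is a combination of simple perverse
sheaves of weights $\leq w-1$.

Otherwise, $w+d-\hat z\leq\tau$. The perverse sheaf $\FT(M)$ is simple, of weight
$w+d$, so that $\cH^{-\hat z}\FT(M)$ has weights $\leq\tau$. We subtract
$$
(-1)^{\hat z}\,n\,\FT^{-1}\bigl[\cH^{-\hat z}\FT(M)\bigr]
$$
from $R$ and add it to $B$. By Lemma \ref{lem:generic}(2), what remains of $n[M]$
is the inverse Fourier transform of a combination of simple perverse sheaves of
weights $\leq w+d-1$. It is therefore a combination of simple perverse sheaves of
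weights $\leq w-1$.

Doing this for all terms of weight $w$, we get a presentation of level $w-1$. The
bound on its complexity follows from (C2) and (C3).

\medskip\noindent
{\bf Step 3.} Conclusion.

\smallskip
After $d+1$ applications of Step 2, we have a presentation of level $-2$ and
complexity $\lesssim1$. By \eqref{eq:IC}, all cohomology sheaves of the terms of $R$
now have weights $\leq-2$. Let $u$ and $v$ be the trace functions over $\IF_q$ of
$A+R$ and $B$, respectively. Then $\one_V=u+v$. By (C1), $|u|\lesssim q^{-1}$ and
$|\hat v|\lesssim q^{\tau/2}$ at every point.\qed

\section{The terms of top weight}\label{sec:key}
It remains to prove Lemma \ref{lem:key}. We work over the extensions $\IF_Q$ of
$\IF_q$, where $Q=q^n$ and $n\to\infty$, and we use the character
$\psi\circ\operatorname{Tr}_{\IF_Q/\IF_q}$. The trace function of a class $K$ on
$\IF_Q^d$ is denoted by $t_K$. The norms $\|\cdot\|_1$, $\|\cdot\|_2$ and the
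Hermitian product $\langle\cdot,\cdot\rangle$ refer to counting measure on
$\IF_Q^d$. In this section, the constants implied by $O(\cdot)$ may depend on
everything except $n$.

\subsection{Norms and orthogonality}
The following two lemmas are standard (cf.\ \cite[Theorem 1.2]{QST}). We give the
proofs because our sheaves need not be geometrically simple.

\begin{lemma}\label{lem:norms}
Let $M$ be a simple perverse sheaf of weight $w$, with support $Z$ of dimension
$z$. Let $Y\subsetneq Z$ be a closed subvariety defined over $\IF_q$. Then
\begin{align*}
\|t_M\|_1&=O(Q^{(w+z)/2}), & \|t_M\|_2&=O(Q^{w/2}),\\
\|\one_Yt_M\|_1&=O(Q^{(w+z-2)/2}), & \|\one_Yt_M\|_2&=O(Q^{(w-1)/2}).
\end{align*}
\end{lemma}

\begin{proof}
If $f$ is the trace function of a sheaf of weights $\leq s$, with support of
dimension $\leq m$, then $\|f\|_1=O(Q^{m+s/2})$ and $\|f\|_2=O(Q^{(m+s)/2})$. Since
$Z$ is irreducible over $\IF_q$, we have $\dim Y\leq z-1$. By \eqref{eq:IC}, we can
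take $(s,m)=(w-z,z)$ for $\cH^{-z}M$, $(s,m)=(w-z,z-1)$ for its restriction to $Y$,
and $(s,m)=(w+i,-i-1)$ for $\cH^iM$, $i\geq1-z$. In the last case, $m+s=w-1$ and
$m+s/2\leq(w+z-3)/2$. The four estimates follow.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $M$ and $M'$ be simple perverse sheaves of weight $w$. As $n\to\infty$, the
Ces\`aro means of the sequence $Q^{-w}\langle t_{M'},t_M\rangle$ converge to $1$ if
$M\cong M'$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
If the supports are different, then their intersection is a proper subvariety of
one of them. The sequence is then $O(Q^{-1/2})$, by Lemma \ref{lem:norms} and the
Cauchy--Schwarz inequality.

Suppose that both supports equal $Z$, of dimension $z$. On a smooth dense open
subset $Z^\circ$, we have $M=\cL[z]$ and $M'=\cL'[z]$, where $\cL,\cL'$ are
irreducible lisse sheaves, pure of weight $w-z$. By Lemma \ref{lem:norms}, the
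complement of $Z^\circ$ contributes $O(Q^{-1})$ to the sequence. By purity,
$\overline{t_\cL}=Q^{w-z}t_{\cL^\vee}$. The trace formula, Deligne's bound on
weights \cite[3.3.1]{De} and Poincar\'e duality therefore give
$$
Q^{-w}\langle t_{M'},t_M\rangle=\sum_j\alpha_j^{-n}+O(Q^{-1/2}),
$$
where the $\alpha_j$ are the eigenvalues of Frobenius on
$H^0(Z^\circ_{\bk},\cL\otimes\cL'^\vee)$. They have modulus $1$, so the Ces\`aro
means converge to the number of $\alpha_j$ equal to $1$. The lisse sheaf
$\cL\otimes\cL'^\vee$ is semisimple, being a tensor product of semisimple
representations in characteristic zero. Hence Frobenius acts semisimply on this
$H^0$, and the number in question is $\dim\Hom(\cL',\cL)$. By Schur's lemma, this
is $1$ if $M\cong M'$, and $0$ otherwise.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
Suppose that both inequalities fail. Since all the numbers involved are integers,
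\begin{equation}\label{eq:fail}
z\leq w+1,\qquad \hat z\leq w+d-\tau-1.
\end{equation}
Let $f:=t_M$ and $Z:=\supp M$. We will show that the product of $f$ with each of
$t_A$, $t_B$ and $\one_V$ is $O(Q^{w-1/2})$.

\medskip\noindent
\emph{The term $A$.} We have $t_A=O(Q^{-1})$ at every point. By Lemma
\ref{lem:norms} and \eqref{eq:fail},
$$
\langle t_A,f\rangle=O(Q^{(w+z-2)/2})=O(Q^{w-1/2}).
$$

\medskip\noindent
\emph{The term $B$.} We have $\widehat{t_B}=O(Q^{\tau/2})$ at every point. Lemma
\ref{lem:norms}, applied to $\FT(M)$, gives
$\|\hat f\|_1=O(Q^{(w+d+\hat z)/2})$. By Plancherel's theorem and \eqref{eq:fail},
$$
\langle t_B,f\rangle=Q^{-d}\langle\widehat{t_B},\hat f\rangle
=O(Q^{(\tau+w-d+\hat z)/2})=O(Q^{w-1/2}).
$$

\medskip\noindent
\emph{The term $[V]$. Case I. $Z\not\subset V$.} By Lemma \ref{lem:norms} with
$Y=Z\cap V$, and by \eqref{eq:fail},
$$
\langle\one_V,f\rangle=O(Q^{(w+z-2)/2})=O(Q^{w-1/2}).
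$$

\medskip\noindent
\emph{Case II. $Z\subset V$.} Let $Z_0$ be an irreducible component of $Z$ over
$\bk$; it has dimension $z$. By Proposition \ref{prop:supp},
$e(Z_0)\geq d-\hat z$. By the definition of $\tau$ and \eqref{eq:fail},
$$
z\leq\tau-e(Z_0)\leq\tau-d+\hat z\leq w-1.
$$
Hence $|\langle\one_V,f\rangle|\leq\|f\|_1=O(Q^{(w+z)/2})=O(Q^{w-1/2})$.

\medskip
Since $t_R=\one_V-t_A-t_B$, we conclude that $Q^{-w}\langle t_R,f\rangle\to0$. On
the other hand, the terms of $R$ of weight less than $w$ contribute $O(Q^{-1/2})$
to this sequence, by Lemma \ref{lem:norms} and the Cauchy--Schwarz inequality. By
Lemma \ref{lem:orth}, its Ces\`aro means therefore converge to the coefficient of
$[M]$ in $R$, which is nonzero. This contradiction proves Lemma \ref{lem:key}, and
completes the proof of Theorem \ref{thm:split}.\qed

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{Be}
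A. Beilinson,
\textit{Constructible sheaves are holonomic},
Selecta Math. (N.S.) \textbf{22} (2016), 1797--1819.

\bibitem{BBD}
A. Beilinson, J. Bernstein and P. Deligne,
\textit{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{BKT}
J. Bourgain, N. Katz and T. Tao,
\textit{A sum-product estimate in finite fields, and applications},
Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{CEHIK}
J. Chapman, M.B. Erdo\u{g}an, D. Hart, A. Iosevich and D. Koh,
\textit{Pinned distance sets, $k$-simplices, Wolff's exponent in finite fields and
sum-product estimates},
Math. Z. \textbf{271} (2012), 63--93.

\bibitem{De}
P. Deligne,
\textit{La conjecture de Weil. II},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{52} (1980), 137--252.

\bibitem{FK}
\'E. Fouvry and N.M. Katz,
\textit{A general stratification theorem for exponential sums, and applications},
J. Reine Angew. Math. \textbf{540} (2001), 115--166.

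\bibitem{Go}
W.T. Gowers,
\textit{Decompositions, approximate structure, transference, and the Hahn--Banach
theorem},
Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{HIKR}
D. Hart, A. Iosevich, D. Koh and M. Rudnev,
\textit{Averages over hyperplanes, sum-product theory in vector spaces over finite
fields and the Erd\H{o}s--Falconer distance conjecture},
Trans. Amer. Math. Soc. \textbf{363} (2011), 3255--3275.

\bibitem{HLS}
D. Hart, L. Li and C.-Y. Shen,
\textit{Fourier analysis and expanding phenomena in finite fields},
Proc. Amer. Math. Soc. \textbf{141} (2013), 461--473.

\bibitem{IR}
A. Iosevich and M. Rudnev,
\textit{Erd\H{o}s distance problem in vector spaces over finite fields},
Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{KL}
N.M. Katz and G. Laumon,
\textit{Transformation de Fourier et majoration de sommes exponentielles},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{62} (1985), 145--202.

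\bibitem{Kl}
S.L. Kleiman,
\textit{Tangency and duality},
Proceedings of the 1984 Vancouver conference in algebraic geometry, pp. 163--225,
CMS Conf. Proc. \textbf{6}, Amer. Math. Soc., Providence, R.I., 1986.

\bibitem{KS}
D. Koh and C.-Y. Shen,
\textit{The generalized Erd\H{o}s--Falconer distance problems in vector spaces over
finite fields},
J. Number Theory \textbf{132} (2012), 2455--2473.

\bibitem{KT}
X. Kong and I. Tamo,
\textit{A point-variety incidence theorem over finite fields, and its applications},
preprint (2024), arXiv:2408.10977.

\bibitem{La}
G. Laumon,
\textit{Transformation de Fourier, constantes d'\'equations fonctionnelles et
conjecture de Weil},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{65} (1987), 131--210.

\bibitem{LV}
Yu. Lyubarskii and R. Vershynin,
\textit{Uncertainty principles and vector quantization},
IEEE Trans. Inform. Theory \textbf{56} (2010), 3491--3501.

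\bibitem{MST}
A. Milojevi\'c, B. Sudakov and I. Tomon,
\textit{Incidence bounds via extremal graph theory},
preprint (2024), arXiv:2401.06670.

\bibitem{PSTX}
T. Pham, C.-Y. Shen, D.T. Tran and B. Xue,
\textit{Distance conjectures via incidence theorems},
preprint (2026), arXiv:2610.01795.

\bibitem{PPSVV}
N.D. Phuong, T. Pham, N.M. Sang, C. Valculescu and L.A. Vinh,
\textit{Incidence bounds and applications over finite fields},
preprint (2016), arXiv:1601.00290.

\bibitem{QST}
W. Sawin, A. Forey, J. Fres\'an and E. Kowalski,
\textit{Quantitative sheaf theory},
J. Amer. Math. Soc. \textbf{36} (2023), 653--726.

\bibitem{Vu}
V.H. Vu,
\textit{Sum-product estimates via directed expanders},
Math. Res. Lett. \textbf{15} (2008), 375--388.

\bibitem{Zh}
T. Zhang,
\textit{A Delsarte linear programming approach to the Erd\H{o}s--Falconer distance
problem over finite fields},
preprint (2026), arXiv:2606.29965.

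\end{thebibliography}

\end{document}
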